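\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\let\le\leqslant
\let\ge\geqslant

\title{On the domination-packing ratio of $2$-degenerate graphs\\ and graphs of small average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma(G)$ and $\rho(G)$ be the domination number and the packing number of a graph $G$. Bonamy, Csik\'os, Gujgiczer and Yuditsky proved that $\gamma(G)\le 7\rho(G)$ when $G$ is $2$-degenerate. We lower the constant to $43/11<3.91$ and show that it cannot go below $3$. For two larger classes, graphs of arboricity at most $2$ and graphs of maximum average degree at most $4$, we prove that the optimal constant is exactly $4$. We also determine how the ratio blows up as the maximum average degree approaches $6$: for every integer $q\ge57$, the optimal constant for maximum average degree at most $6-6/q$ is exactly $q$.
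\end{abstract}

\section{Introduction}

Domination and packing are the covering and packing problems for balls of radius one in a graph. We study how far apart their optima can be when all subgraphs have few edges.

\paragraph{Domination and packing.}
Graphs are finite, simple and non-empty. In a graph $G=(V,E)$, we write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $N[D]=\bigcup_{v\in D}N[v]$. A set $D$ \emph{dominates} the vertices of $N[D]$, and $\gamma(G)$ is the least size of a set that dominates $V$. A \emph{packing} is a set of vertices at pairwise distance at least $3$, and $\rho(G)$ is the largest size of one. No vertex dominates two members of a packing, so $\rho(G)\le\gamma(G)$.

\paragraph{Graphs with few edges.}
A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ later neighbors. Its \emph{arboricity} is the least number of forests covering its edges. Its \emph{maximum average degree} $\mad(G)$ is the largest average degree of a subgraph. Every $2$-degenerate graph has arboricity at most $2$, and every graph of arboricity at most $2$ has $\mad(G)<4$.

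\begin{question}
What is the supremum of $\gamma(G)/\rho(G)$ over the graphs of given degeneracy, arboricity, or maximum average degree?
\end{question}

\subsection{Previous work}

Forests satisfy $\gamma=\rho$~\cite{MM75}, and graphs of maximum degree $\Delta\ge1$ satisfy $\gamma\le\Delta\rho$~\cite{HLR11}. For planar graphs, the constant $10$ of~\cite{BCGY25} was lowered to $7$ by D\'ucz and Gujgiczer~\cite{DG26} and then to $5$ by Cames van Batenburg~\cite{CvB26}.

\subsubsection{Degeneracy and average degree}
Our starting point is the main theorem of Bonamy, Csik\'os, Gujgiczer and Yuditsky. To our knowledge its constant has not been improved.

\begin{theorem}[\cite{BCGY25}]\label{thm:seven}
All $2$-degenerate graphs satisfy $\gamma\le7\rho$.
\end{theorem}

Bonamy, Dvo\v{r}\'ak, Michel and Mik\v{s}an\'ik~\cite{BDMM26} characterized the subgraph-closed classes of bounded average degree on which $\gamma/\rho$ is bounded. They deduced that the ratio is bounded on the graphs with $\mad(G)\le d$ if and only if $d<6$. The constant given by their proof grows like a high power of $1/(6-d)$, and it is far larger than $7$ when $d=4$.

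\subsubsection{Negative results}
Dvo\v{r}\'ak showed that the ratio is unbounded for degeneracy $3$ and for arboricity $3$~\cite{Dvo13,Dvo19}. The best lower bound we know of for $2$-degenerate graphs comes from Huh and Kim~\cite{HK26}. They constructed connected subcubic graphs that are not cubic, and hence are $2$-degenerate, with ratios that start at $11/5$ and tend to $13/6$.

\subsection{Our results}

\subsubsection{An improved constant}
We strengthen Theorem~\ref{thm:seven} as follows.

\begin{theorem}\label{thm:2deg}
If $G$ is $2$-degenerate, then $\gamma(G)\le\frac{43}{11}\,\rho(G)$.
\end{theorem}

\subsubsection{Optimal constants}
For degrees up to $4$, the maximum degree in the bound $\gamma\le\Delta\rho$ can be replaced by an integer bound on the maximum average degree.

\begin{theorem}\label{thm:mad4}
Let $c\in\{2,3,4\}$. If $\mad(G)\le c$, then $\gamma(G)\le c\,\rho(G)$.
\end{theorem}

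Equality holds for $C_4$, the Petersen graph and the Chv\'atal graph, respectively (see Section~\ref{sec:arb} for the last one). The case $c=4$ covers all graphs of arboricity at most $2$, and in particular all triangle-free planar graphs. At the other end of the range we prove the following.

\begin{theorem}\label{thm:mad6}
Let $q\ge57$ be a real number. If $\mad(G)\le6-6/q$, then $\gamma(G)\le q\,\rho(G)$.
\end{theorem}

\subsubsection{Negative results}
The constant in Theorem~\ref{thm:2deg} cannot be smaller than $3$.

\begin{theorem}\label{thm:low2deg}
For every integer $k\ge1$, some connected $2$-degenerate graph has $\rho=k$ and $\gamma=3k-1$.
\end{theorem}

The constant $4$ remains optimal for arboricity $2$. Hence the supremum of the ratio is $1$, $4$ and $\infty$ for arboricity $1$, $2$ and $3$, and Theorem~\ref{thm:2deg} does not extend to arboricity $2$.

\begin{theorem}\label{thm:lowarb}
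For every integer $k\ge1$, some graph of arboricity $2$ has $\rho\le k+1$ and $\gamma\ge4k$.
\end{theorem}

Finally, a variant of the example in~\cite{Dvo13} shows that Theorem~\ref{thm:mad6} is optimal for every integer $q\ge57$. It also shows that Theorem~\ref{thm:mad4} fails for every integer $c\ge5$: take $q=6$ if $c=5$, and $q=c+1$ otherwise.

\begin{theorem}\label{thm:lowmad}
For all integers $q\ge2$ and $k\ge1$, some graph has $\mad\le6-6/q$, $\rho\le k+1$ and $\gamma\ge qk$.
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:tools} sets up the induction. Theorems~\ref{thm:mad4}, \ref{thm:2deg} and~\ref{thm:mad6} are proved in Sections~\ref{sec:mad4}, \ref{sec:2deg} and~\ref{sec:mad6}, respectively. Section~\ref{sec:neg} contains the constructions, and Section~\ref{sec:ccl} states what remains open.

\section{Induction on vertex subsets}\label{sec:tools}

Deleting vertices changes distances. We therefore keep $G=(V,E)$ fixed and shrink only the set of vertices to be dominated. For $U\subseteq V$, let $\gamma(U)$ be the least size of a subset of $V$ that dominates $U$, and let $\rho(U)$ be the largest size of a packing of $G$ contained in $U$. This device comes from~\cite{BCGY25}, and we use it in the form given in~\cite{DG26,CvB26}.

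For $p\in U$, we define
\[
B_U(p)=\{v\in U:\dist(p,v)\le2\},\qquad A_U(p)=\{x\in N(p):|N[x]\cap U|\ge2\}.
\]
We call $B_U(p)$ the \emph{ball} of $p$ and the members of $A_U(p)$ its \emph{active neighbors}, and we put $d_U(p)=|A_U(p)|$. We will often use that $d_{U'}(p)\le d_U(p)$ whenever $p\in U'\subseteq U$. The \emph{excess} of $U$ over an integer $c$ is
\[
\ex_c(U)=\sum_{v\in U}\max\{d_U(v)-c,\,0\}.
\]
We also need a relaxation of $\gamma(U)$ in which a vertex may be left undominated at a price of one half:
\[
h(U)=\min_{D\subseteq V}\Bigl(|D|+\tfrac12\,|U\setminus N[D]|\Bigr).
\]
Both $\gamma$ and $h$ are subadditive under unions. Moreover, $2h(U)$ is an integer and $2h(U)\le|U|$. Finally, $e(S)$ counts the edges inside $S$, and $e(S,T)$ counts the edges between disjoint sets $S$ and $T$.

\paragraph{Proof technique.}
The proofs of Theorems~\ref{thm:2deg} and~\ref{thm:mad4} have two stages.
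\begin{itemize}
\item We remove the balls of vertices with few active neighbors for as long as possible. Each such step uses fewer dominating vertices than we can afford. One edge count, made at the end, bounds the excess of the remaining set in terms of the number of steps.
\item We prove the desired inequality for an arbitrary set $U$, with an error term proportional to its excess. The savings of the first stage pay for this error.
\end{itemize}

\subsection{Properties of balls and of $h$}

\begin{lemma}\label{lem:ball}
Let $p\in U\subseteq V$, $B=B_U(p)$ and $d=d_U(p)$.
\begin{enumerate}[(a)]
\item We have $\rho(U)\ge\rho(U\setminus B)+1$.
\item The set $A_U(p)$ dominates $B\setminus\{p\}$, and $\gamma(B)\le\max\{d,1\}$.
\item If $|B|\ge d+2$, then $h(B)\le(|B|-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add $p$ to a packing contained in $U\setminus B$. For (b), let $v\in B\setminus\{p\}$. The vertex following $p$ on a shortest path to $v$ dominates both $p$ and $v$, so it is active. Thus $A_U(p)$ dominates $B$ if $d\ge1$, while $B=\{p\}$ if $d=0$. For (c), part (b) and the pigeonhole principle give an active neighbor that dominates $p$ and two more vertices of $B$. Hence $h(B)\le1+(|B|-3)/2$.
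\end{proof}

The next lemma rests on a maximal matching argument that also appears in~\cite{Ste26}.

\begin{lemma}\label{lem:half}
Every $U\subseteq V$ satisfies $\gamma(U)\le h(U)+\frac12\rho(U)$.
\end{lemma}

\begin{proof}
Let $D$ attain $h(U)$ and put $L=U\setminus N[D]$. Take a maximal family of disjoint pairs in $L$, each consisting of two vertices at distance at most $2$. The $s$ unpaired vertices of $L$ form a packing, and each pair is dominated by a single vertex. So $\gamma(U)\le|D|+(|L|-s)/2+s\le h(U)+\rho(U)/2$.
\end{proof}

\section{Graphs with maximum average degree at most $4$}\label{sec:mad4}

We begin with the first stage.

\begin{lemma}\label{lem:stage1}
Let $c\in\{2,3,4\}$ and $\mad(G)\le c$. There are a set $U\subseteq V$ and an integer $m\ge0$ such that
\[
\gamma(G)\le\gamma(U)+(c-1)m,\qquad \rho(G)\ge\rho(U)+m,\qquad \ex_c(U)\le(c^2-2c+2)m.
\]
\end{lemma}

\begin{proof}
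Start with $U_1=V$. While some $p_i\in U_i$ has $d_{U_i}(p_i)\le c-1$, put $U_{i+1}=U_i\setminus B_{U_i}(p_i)$. Suppose that this stops after $m$ steps, and let $U=U_{m+1}$. The first two inequalities follow from Lemma~\ref{lem:ball}(a) and~(b). For the third, let
\[
P=\{p_1,\dots,p_m\},\qquad X=\bigcup_{i=1}^mA_{U_i}(p_i),\qquad Y=\{y\in V\setminus U:|N(y)\cap U|\ge2\}.
\]
The set $P$ is a packing, so the vertices of $X$ are at distance exactly $1$ from $P$. Those of $U$ are at distance at least $3$ from $P$, so those of $Y$ are at distance at least $2$. Hence $P,X,Y,U$ are pairwise disjoint. Each $y\in Y$ lies in one of the removed balls, so it has a neighbor in $X$ by Lemma~\ref{lem:ball}(b).

Consequently, $P\cup X\cup Y\cup U$ spans at least $|X|+|Y|+e(Y,U)+e(U)$ edges. We also have $e(Y,U)\ge2|Y|$ and $\sum_{v\in U}d_U(v)=2e(U)+e(Y,U)$. The bound on $\mad(G)$ thus gives
\[
2|X|+4|Y|+\sum_{v\in U}d_U(v)\le c\,\bigl(m+|X|+|Y|+|U|\bigr).
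\]
Every $v\in U$ has $d_U(v)\ge c$, because the process stopped. Since $2\le c\le4$ and $|X|\le(c-1)m$, we conclude that
\[
\ex_c(U)=\sum_{v\in U}(d_U(v)-c)\le cm+(c-2)|X|\le(c^2-2c+2)m.\qedhere
\]
\end{proof}

The second stage needs no assumption on $G$.

\begin{lemma}\label{lem:stage2}
For every graph $G$, every integer $c\ge2$ and every $U\subseteq V$,
\[
\gamma(U)\le c\,\rho(U)+\frac{\ex_c(U)}{2c+2}.
\]
\end{lemma}

\begin{proof}
Put $M=2c+2$ and suppose that $U$ is a smallest counterexample. Let $w(v)=\max\{d_U(v)-c,0\}$ for $v\in U$, and write $w(S)$ for the total weight of $S\subseteq U$. Then $\ex_c(S)\le w(S)$, with equality for $S=U$.

Let $p\in U$ and $B=B_U(p)$. By minimality and Lemma~\ref{lem:ball}(a),
\[
\gamma(U\setminus B)\le c\,(\rho(U)-1)+\frac{w(U)-w(B)}M.
\]
As $U$ is a counterexample, we get $\gamma(B)>c+w(B)/M$. On the other hand, $\gamma(B)\le c+w(p)$ by Lemma~\ref{lem:ball}(b). Therefore
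\begin{equation}\label{eq:light}
w(B_U(p))<M\,w(p)\qquad\text{for every }p\in U.
\end{equation}
In particular, all weights are positive integers.

We now partition $U$ into balls. Start with $U_1=U$. While $U_i\ne\emptyset$, choose $p_i\in U_i$ with $w(p_i)$ smallest, and put $B_i=B_{U_i}(p_i)$ and $U_{i+1}=U_i\setminus B_i$. The weights are not updated during this process. The vertices $p_i$ form a packing, so there are at most $\rho(U)$ parts. By~\eqref{eq:light} we have $|B_i|\,w(p_i)\le w(B_i)<Mw(p_i)$, so $|B_i|\le2c+1$. We claim that
\begin{equation}\label{eq:part}
h(B_i)\le c-\frac12+\frac{w(B_i)}M.
\end{equation}
This is clear if $|B_i|\le2c-1$. Otherwise $w(B_i)/M\ge1/2$, so~\eqref{eq:part} holds whenever $h(B_i)\le c$, and in particular when $|B_i|=2c$. Suppose that $|B_i|=2c+1$. If $w(B_i)\ge M$, then~\eqref{eq:part} follows from $h(B_i)\le c+1/2$. If not, all weights in $B_i$ equal $1$. Then $d_{U_i}(p_i)\le c+1\le|B_i|-2$, and Lemma~\ref{lem:ball}(c) gives $h(B_i)\le c$. This proves~\eqref{eq:part}.

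Summing over $i$ yields $h(U)\le(c-\frac12)\rho(U)+\ex_c(U)/M$. By Lemma~\ref{lem:half}, this contradicts the choice of $U$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mad4}}]
Take $U$ and $m$ from Lemma~\ref{lem:stage1}. For $c\in\{2,3,4\}$ we have $c^2-2c+2\le2c+2$, so Lemma~\ref{lem:stage2} gives $\gamma(U)\le c\rho(U)+m$. Hence $\gamma(G)\le c(\rho(U)+m)\le c\rho(G)$.
\end{proof}

\section{$2$-degenerate graphs}\label{sec:2deg}

In this section $G$ is $2$-degenerate. We keep the first stage and use the vertex ordering to improve the second. A \emph{link} of $U$ is a vertex outside $U$ with exactly two neighbors in $U$. These two neighbors are \emph{partners} of each other, and the link is an active neighbor of both.

\begin{lemma}\label{lem:first}
Every non-empty $U\subseteq V$ contains a vertex $u$ whose set $Z$ of partners satisfies
\[
h(B_U(u))\le\min\Bigl\{1+\tfrac12d_U(u),\ 2+\tfrac12|Z|\Bigr\}.
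\]
\end{lemma}

\begin{proof}
Order $V$ so that each vertex has at most two later neighbors, and let $u$ be the first vertex of $U$. An active neighbor that precedes $u$ lies outside $U$ and has at most two neighbors in $U$, so it is a link. Hence at most two active neighbors of $u$ are not links.

If $d_U(u)\le2$, both bounds follow from $h(B_U(u))\le\gamma(B_U(u))\le\max\{d_U(u),1\}$. Otherwise, let $D$ consist of two active neighbors of $u$, including all those that are not links. Then $D$ dominates $u$. By Lemma~\ref{lem:ball}(b), each vertex of $B_U(u)\setminus N[D]$ is a partner of $u$ through one of the other $d_U(u)-2$ links. There are at most $\min\{d_U(u)-2,|Z|\}$ such vertices.
\end{proof}

We first treat separately the sets with only small degrees and those with only large degrees.

\begin{lemma}\label{lem:low}
If $d_U(v)\le4$ for all $v\in U$, then $\gamma(U)\le\frac72\rho(U)$.
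\end{lemma}

\begin{proof}
The hypothesis passes to subsets of $U$. If $U\neq\emptyset$, then Lemma~\ref{lem:first} provides a ball $B$ with $h(B)\le3$. Induction and Lemma~\ref{lem:ball}(a) give $h(U)\le3\rho(U)$, and we apply Lemma~\ref{lem:half}.
\end{proof}

For large degrees, we use the weights $\omega_U(v)=\max\{d_U(v)-4,\,1\}$ and put $\Omega(U)=\sum_{v\in U}\omega_U(v)$.

\begin{lemma}\label{lem:high}
Every $U\subseteq V$ satisfies $11\gamma(U)\le43\rho(U)+\Omega(U)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:half}, it suffices to prove
\begin{equation}\label{eq:high}
11\,h(U)\le\tfrac{75}2\,\rho(U)+\Omega(U).
\end{equation}
We use induction on $|U|$, the empty set being trivial. Weights do not increase when $U$ shrinks. So by Lemma~\ref{lem:ball}(a), we are done if some ball $B=B_U(p)$ satisfies
\begin{equation}\label{eq:good}
11\,h(B)\le\tfrac{75}2+\sum_{v\in B}\omega_U(v).
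\end{equation}
The sum is at least $|B|\ge2h(B)$, so~\eqref{eq:good} holds when $h(B)\le4$. We may therefore assume that every ball has $h(B)\ge9/2$, and hence at least $9$ vertices. Take $u$ and $Z$ from Lemma~\ref{lem:first}. Then $|Z|\ge5$ and $d_U(u)\ge7$, so $\omega_U(u)\ge3$. There are two cases.
\begin{enumerate}[a)]
\item \emph{Some $z\in Z$ has $d_U(z)\le5$.} Let $B=B_U(z)$ and let $x$ be a link adjacent to $u$ and $z$. The set $A_U(z)\setminus\{x\}$ has at most four vertices and dominates $B\setminus\{u,z\}$. In particular it is non-empty, so it also dominates $z$. Thus $h(B)=9/2$. Since $|B|\ge9\ge d_U(z)+2$, Lemma~\ref{lem:ball}(c) shows that $|B|\ge10$. As $u\in B$, the sum in~\eqref{eq:good} is at least $12$. Now $11\cdot\frac92=\frac{75}2+12$, so~\eqref{eq:good} holds.

\item \emph{Every $z\in Z$ has $d_U(z)\ge6$.} Let $U'=U\setminus\{u\}$. A link adjacent to $u$ and $z$ is no longer an active neighbor of $z$ with respect to $U'$, so $\omega_{U'}(z)\le\omega_U(z)-1$ for each $z\in Z$. Hence $\Omega(U')\le\Omega(U)-3-5$. Since $h(U)\le h(U')+\frac12$ and $\rho(U')\le\rho(U)$, inequality~\eqref{eq:high} for $U'$ implies~\eqref{eq:high} for $U$.\qedhere
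\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:mixed}
Every $U\subseteq V$ satisfies $11\gamma(U)\le43\rho(U)+\ex_4(U)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. Let $U^-=\{v\in U:d_U(v)\le4\}$ and $U^+=U\setminus U^-$.

Suppose that the ball $B=B_U(p)$ of some $p\in U^-$ meets $U^+$. Then $\gamma(B)\le4$ and $\ex_4(U\setminus B)\le\ex_4(U)-1$. The induction hypothesis for $U\setminus B$ gives
\[
11\gamma(U)\le44+43(\rho(U)-1)+\ex_4(U)-1=43\rho(U)+\ex_4(U).
\]

Otherwise, every vertex of $U^-$ is at distance at least $3$ from every vertex of $U^+$, so $\rho(U)=\rho(U^-)+\rho(U^+)$. Moreover, $\Omega(U^+)\le\sum_{v\in U^+}(d_U(v)-4)=\ex_4(U)$. The result follows by applying Lemma~\ref{lem:low} to $U^-$ and Lemma~\ref{lem:high} to $U^+$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:2deg}}]
Apply Lemma~\ref{lem:stage1} with $c=4$, so that $\ex_4(U)\le10m$. By Lemma~\ref{lem:mixed},
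\[
11\gamma(G)\le11\gamma(U)+33m\le43\rho(U)+10m+33m\le43\rho(G).\qedhere
\]
\end{proof}

\section{Graphs with maximum average degree close to $6$}\label{sec:mad6}

Here no induction is needed. As in~\cite{Dvo19,BDMM26}, we pass through a set that meets every closed neighborhood in a bounded number of vertices. As in~\cite{BDMM26}, we also use Tur\'an's theorem: a graph with $n\ge1$ vertices and $f$ edges has an independent set of size at least $n^2/(n+2f)$. The exact constant comes from an edge count in which the centers of the full neighborhoods pay for their own place in the dominating set.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mad6}}]
Let $S\subseteq V$ be inclusion-maximal such that $|N[x]\cap S|\le19$ for all $x\in V$. Define
\[
X=\{x\in V:|N[x]\cap S|=19\},\qquad U=S\setminus X,\qquad t(x)=|N[x]\cap U|\le19,
\]
and let $Y$ be the set of vertices $y\notin U\cup X$ with $t(y)\ge2$. By the maximality of $S$, the set $X$ dominates $V\setminus S$, and therefore $V\setminus U$. In particular, each vertex of $Y$ has a neighbor in $X$. Counting edges inside $U\cup X\cup Y$ gives
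\[
e(U)+e(X,U)+e(X)+\sum_{y\in Y}(t(y)+1)\le\Bigl(3-\frac3q\Bigr)\bigl(|U|+|X|+|Y|\bigr).
\]
We multiply by $\lambda=q/3\ge19$ and rearrange:
\begin{equation}\label{eq:count}
\lambda\bigl(e(U)+e(X,U)+e(X)\bigr)+\sum_{y\in Y}\bigl(1+\lambda(t(y)-2)\bigr)\le(q-1)\bigl(|U|+|X|\bigr).
\end{equation}

Let $f$ be the number of pairs of vertices of $U$ at distance at most $2$. Each such pair lies in a closed neighborhood, so $f\le\sum_{x\in U\cup X\cup Y}\binom{t(x)}2$. We bound the terms as follows.
\begin{itemize}
\item A vertex $x\in U\cup X$ has $t(x)-1$ or $t(x)$ neighbors in $U$, so $\binom{t(x)}2\le\frac\lambda2|N(x)\cap U|$. These terms add up to at most $\lambda e(U)+\frac\lambda2e(X,U)$.
\item For $y\in Y$ we have $\binom{t(y)}2=1+\frac12(t(y)+1)(t(y)-2)\le1+\lambda(t(y)-2)$.
\end{itemize}
Together with~\eqref{eq:count}, this yields
\[
f+\frac\lambda2\bigl(e(X,U)+2e(X)\bigr)\le(q-1)\bigl(|U|+|X|\bigr).
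\]
Each vertex of $X$ has at least $18$ neighbors in $S\subseteq U\cup X$. So the second term on the left is at least $9\lambda|X|=3q|X|$. Hence $f\le(q-1)|U|-(2q+1)|X|$, and
\[
|U|+2f\le(2q-1)\bigl(|U|-2|X|\bigr).
\]
If $U$ were empty, this would force $X=\emptyset$, although $X$ dominates $V\setminus U$. So $U\ne\emptyset$, and the same inequality shows that $|U|-2|X|>0$. Tur\'an's theorem now gives
\[
\rho(U)\ge\frac{|U|^2}{(2q-1)(|U|-2|X|)}\ge\frac{|U|+2|X|}{2q-1}.
\]
Finally, by Lemma~\ref{lem:half},
\[
\gamma(G)\le|X|+\gamma(U)\le\frac{2|X|+|U|}2+\frac{\rho(U)}2\le q\,\rho(U)\le q\,\rho(G).\qedhere
\]
\end{proof}

\section{Negative results}\label{sec:neg}

\subsection{$2$-degenerate graphs}

We chain small blocks, as is done for subcubic graphs in~\cite{BCGY25,HK26}. Our block adds $3$ to the domination number and only $1$ to the packing number.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:low2deg}}]
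An \emph{ordinary block} has vertices $0,1,\dots,10$ and the adjacencies listed below. Its \emph{entry} is $0$, its \emph{exit} is $10$, and its \emph{core} is $K=\{1,2,3,5,6,7\}$.
\[
\begin{array}{c|l|l}
v&N(v)&N[v]\cap K\\\hline
0&1,2&1,2\\
1&0,4,8&1\\
2&0,3,9&2,3\\
3&2,4,6&2,3,6\\
4&1,3,5,10&1,3,5\\
5&4,7,9&5,7
\end{array}
\qquad\qquad
\begin{array}{c|l|l}
v&N(v)&N[v]\cap K\\\hline
6&3,7,8&3,6,7\\
7&5,6,8,9&5,6,7\\
8&1,6,7,9,10&1,6,7\\
9&2,5,7,8,10&2,5,7\\
10&4,8,9&\emptyset\\
\multicolumn{3}{c}{}
\end{array}
\]
The table shows that $N(v)$ dominates $\{1,\dots,10\}$ for each $v\in\{1,\dots,10\}$. So these ten vertices are pairwise at distance at most $2$. If two vertices dominated $K$, the last column would contain two complementary triples. The triples containing $1$ are $\{1,3,5\}$ and $\{1,6,7\}$, and neither complement appears. Hence three vertices are needed to dominate $K$.

The \emph{initial block} consists of a cycle $t_1t_2t_3t_4t_5$ and an exit adjacent to $t_2$ and $t_5$. It has diameter $2$, and two vertices are needed to dominate its core $\{t_1,t_3,t_4\}$.

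Let $G_k$ consist of the initial block followed by $k-1$ ordinary blocks, where each entry is identified with the exit of the preceding block. Order the initial block as $t_1,t_3,t_4,t_2,t_5$, exit, and continue with $1,\dots,10$ in each ordinary block in turn. Every vertex has at most two later neighbors, so $G_k$ is $2$-degenerate.

A packing has at most one vertex in the initial block and at most one in each copy of $\{1,\dots,10\}$. The vertex $t_1$ and the copies of $7$ form a packing, so $\rho(G_k)=k$. No exit dominates a vertex of the core of its own block, so no vertex of $G_k$ dominates vertices of two different cores. Thus $\gamma(G_k)\ge2+3(k-1)$. Equality is attained by $t_2$, $t_5$ and the copies of $4,8,9$.
\end{proof}

\subsection{Graphs with arboricity $2$}\label{sec:arb}

Let $H$ be the Chv\'atal graph~\cite{Chv70}, labeled as follows. It consists of three $4$-cycles $A=a_0a_1a_2a_3$, $B=b_0b_1b_2b_3$ and $C=c_0c_1c_2c_3$, the edges
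\[
c_0a_0,\ c_0a_2,\quad c_2a_1,\ c_2a_3,\quad c_1b_0,\ c_1b_2,\quad c_3b_1,\ c_3b_3,
\]
and the matching $a_0b_3,\ a_1b_1,\ a_2b_2,\ a_3b_0$. We write $v^*$ for the vertex opposite to $v$ on its cycle $A$, $B$ or $C$. Note that no opposite pair of $A$ is matched to an opposite pair of $B$. Let $J$ be obtained from $H$ by subdividing $a_0a_3$ with a vertex $y$, and $a_1a_2$ with a vertex $y'$.

\begin{claim}\label{cl:dist}
Any two vertices of $V(H)$ are at distance at most $2$ in $J$, and hence also in $H$.
\end{claim}

\begin{proof}
This is clear within $B$ and within $C$. Consecutive vertices of $A$ are at distance at most $2$, and opposite ones have a common neighbor in $C$. Let $a\in A$, and let $a'$ be its neighbor along $a_0a_1$ or $a_2a_3$. The neighbors of $a$ and $a'$ in $B$ are opposite, and so are their neighbors in $C$. Hence $a$ reaches all of $B\cup C$ in two steps. Likewise, adjacent vertices of $B$ have opposite neighbors in $C$, which settles the remaining pairs.
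\end{proof}

\begin{claim}\label{cl:dom}
We have $\gamma(H)=4$.
\end{claim}

\begin{proof}
The cycle $C$ dominates $H$. Suppose that a set $D$ of three vertices does so. Then $D$ meets $C$, because every other vertex has only one neighbor in $C$. The properties used below are symmetric in $A$ and $B$.

Suppose that $D$ misses $B$. Each of $c_1,c_3$ dominates two vertices of $B$, each vertex of $A$ dominates one, and $c_0,c_2$ dominate none. So $D$ contains $c_1$ or $c_3$. If it contains both, its third vertex has to dominate all of $A$, which is impossible. If it contains only one, its other two vertices lie in $A$, and the other of $c_1,c_3$ is not dominated. Hence $D$ meets $B$, and similarly $A$.

So $D=\{a,b,c\}$ with $a\in A$, $b\in B$ and, without loss of generality, $c\in\{c_0,c_2\}$. Only $a$ can dominate $c^*$. Then $a^*$ is adjacent to $c^*$ and not to $c$, so $a^*$ is dominated by $b$. Also, only $a$ can dominate $b^*$. Thus $\{a,a^*\}$ is matched to $\{b^*,b\}$, a contradiction.
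\end{proof}

In particular, $H$ is a $4$-regular graph with $\gamma(H)=4\rho(H)$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lowarb}}]
Take $k$ disjoint copies of $J$ and add a vertex $z$ adjacent to all copies of $y$ and $y'$. A packing has at most one vertex in $N[z]$ and, by Claim~\ref{cl:dist}, at most one in each copy of $V(H)$. So $\rho\le k+1$. For the purpose of dominating a copy of $V(H)$, the vertex $z$ is useless, and a subdivision vertex does no more than either end of its edge does in $H$. Claim~\ref{cl:dom} therefore gives $\gamma\ge4k$.

The edges of $H-\{a_0a_3,a_1a_2\}$ split into the two Hamiltonian paths
\[
a_0a_1c_2c_1c_0a_2b_2b_1c_3b_3b_0a_3\qquad\text{and}\qquad a_1b_1b_0c_1b_2b_3a_0c_0c_3c_2a_3a_2.
\]
In each copy, add $ya_0,\ y'a_1,\ yz$ to the first path and $ya_3,\ y'a_2,\ y'z$ to the second. Taking unions over the copies partitions the edges of the graph into two spanning trees.
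\end{proof}

\subsection{Graphs with given maximum average degree}

The following graph is a cascade in the sense of~\cite{BDMM26}. For $k=1$ it is Dvo\v{r}\'ak's example~\cite{Dvo13}.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lowmad}}]
Take $k$ disjoint copies of $K_{2q-1}$, subdivide every edge once, and join a new vertex $z$ to all subdivision vertices. A packing has at most one vertex in $N[z]$ and at most one original vertex in each copy, so $\rho\le k+1$. A vertex dominates at most two original vertices, and these lie in the same copy. So $\gamma\ge k\lceil(2q-1)/2\rceil=qk$.

To bound the average degree, share each edge between its ends. An original vertex receives $3/(2q)$ of each incident edge, the vertex $z$ receives nothing, and the subdivision vertices receive the rest. Then every vertex other than $z$ receives exactly $3-3/q$. Hence a subgraph on $n$ vertices has at most $(3-3/q)n$ edges.
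\end{proof}

\section{Conclusion}\label{sec:ccl}

We have found the optimal constant for arboricity $2$, and for maximum average degree at most $2$, $3$, $4$ and $6-6/q$ with $q\ge57$ an integer. We have not determined it for $2$-degenerate graphs, where it lies between $3$ and $43/11$. We expect the lower bound to be the truth.

\begin{conjecture}
If $G$ is $2$-degenerate, then $\gamma(G)\le3\rho(G)$.
\end{conjecture}

A proof would need a further idea. With the constant $3$, removing the ball of a vertex with three active neighbors need not save anything, so our first stage could not pay for the excess that it leaves behind.

We did not optimize the threshold $57$ in Theorem~\ref{thm:mad6}. Some threshold is necessary, since the Petersen graph and the Chv\'atal graph violate the statement for $q=2$ and $q=3$.

\begin{question}
For which integers $q$ with $4\le q\le56$ does $\mad(G)\le6-6/q$ imply $\gamma(G)\le q\rho(G)$?
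\end{question}

\end{document}
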